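\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vphi}{\varphi}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal regularity of geodesics in the space of K\"ahler cone metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
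We study the geodesic joining two K\"ahler cone metrics, for an arbitrary simple normal crossing divisor and arbitrary cone angles in $(0,2\pi]$. If the two metrics are Dini continuous, in particular if their potentials lie in Donaldson's space $C^{2,\alpha}_\beta$, then the geodesic is $C^{1,1}_\beta$ up to the endpoints, and its full real Hessian is bounded by the cone metric. If they are only quasi-isometric to the model cone metric, then the geodesic is $C^{1,1}_\beta$ at interior times, and its second time derivative is $O((t(1-t))^{\gamma-1})$ for some $\gamma>0$. Both results are sharp on every manifold and for every divisor: the first fails for each non-Dini modulus of continuity, and no single $\gamma$ works in the second.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a compact connected K\"ahler manifold of complex dimension $n\ge1$ with K\"ahler form $\om_X$, and $\om_\vphi=\om_X+\ddb\vphi$. The geodesics of the Mabuchi--Semmes--Donaldson metric on K\"ahler potentials \cite{Ma,Se,Do1} solve a homogeneous complex Monge--Amp\`ere equation. Let $R=\{\zeta\in\CC: 0\le t\le1\}/\ii\mathbb Z$, where $t=\zeta+\bar\zeta$. For a function $u$ on $X\times R$ write $\Om_u=\om_X+\ddb u$. The \emph{geodesic} from $\vphi_0$ to $\vphi_1$ is the solution of
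\begin{equation}\label{geo}
\Om_u\ge0,\qquad \Om_u^{n+1}=0,\qquad u|_{t=0}=\vphi_0,\quad u|_{t=1}=\vphi_1 .
\end{equation}
For continuous $\om_X$-plurisubharmonic (psh) endpoints there is exactly one bounded solution. It is the upper envelope of the subsolutions and is independent of $\im\zeta$; see \cite{Bl,Bn}. We write $u_t=u(\cdot,t)$ and denote $t$-derivatives by dots.

For smooth K\"ahler endpoints, Chen \cite{Ch}, with complements by B\l ocki \cite{Bl}, bounded $\Om_u$, and Chu--Tosatti--Weinkove \cite{CTW} bounded the real Hessian of $u$. By Darvas--Lempert \cite{DL}, $\Om_u$ need not be continuous. For rougher endpoints, He \cite{He} and Berman \cite{Be} bounded second derivatives in the directions of $X$. The boundary estimates for $\ddot u$ that we know of use three derivatives of the endpoints; the weakest hypothesis appears to be the $C^{2,1}$ condition of Yuan \cite{Yu}. This is a real obstacle for cone metrics, whose third derivatives are in general unbounded.

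Let $D=\sum_i(1-\beta_i)V_i$ be a divisor with simple normal crossing support and $0<\beta_i\le1$. We discard the components with $\beta_i=1$, allow $D$ to be empty, and put $M=X\setminus D$. A \emph{cone chart} $U$ is a system of holomorphic coordinates near a closed polydisc $\overline{U(4)}$, where $U(a)=\{\max|z_j|<a\}$, in which the components of $D$ that meet the chart are $\{z_1=0\},\dots,\{z_k=0\}$. In a chart, $\beta_j$ is the number attached to $\{z_j=0\}$ if $j\le k$, and $\beta_j=1$ if $j>k$. We fix finitely many charts such that the sets $U(1)$ cover $X$. The flat cone metric is
\[
\om_{cone}=\sum_j\ii\varepsilon_j\wedge\bar\varepsilon_j,\qquad
\varepsilon_j=\beta_j|z_j|^{\beta_j}\frac{dz_j}{z_j}\ \ (j\le k),\qquad \varepsilon_j=dz_j\ \ (j>k),
\]
and $d$ is its distance function. Let $\om$ be the model cone metric on $X$, recalled in \eqref{model}, and put $\Om=\om+\ii d\zeta\wedge d\bar\zeta$. A geodesic is $C^{1,1}_\beta$ if $\Om_u\le C\Om$.

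A \emph{modulus} is a continuous, concave, nondecreasing function $\sigma\not\equiv0$ on $[0,\infty)$ with $\sigma(0)=0$. It is \emph{Dini} if $\int_0^1\sigma(r)\,dr/r<\infty$. A $(1,1)$-form on $M$ \emph{has modulus $\sigma$} if in each chart it equals $\sum a_{j\bar l}\ii\varepsilon_j\wedge\bar\varepsilon_l$ with $|a_{j\bar l}(x)-a_{j\bar l}(x')|\le\sigma(d(x,x'))$.

\begin{defn}
$\cH^\infty_\beta$ is the set of $\om_X$-psh functions $\vphi$ such that $\Lambda^{-1}\om\le\om_\vphi\le\Lambda\om$ as currents, for some $\Lambda$. The potentials of \emph{K\"ahler cone metrics} form the subset $\cH_\beta$ of those which are smooth on $M$. The subset $\cH^\sigma_\beta\subset\cH^\infty_\beta$ consists of the $\vphi$ for which $\om_\vphi$ has modulus $\sigma$.
\end{defn}

A cone potential in Donaldson's space $C^{2,\alpha}_\beta$ \cite{Do2} lies in $\cH_\beta^\sigma$ with $\sigma(r)=Cr^{\alpha'}$ for some $\alpha'>0$. This covers the conical K\"ahler--Einstein metrics \cite{JMR,GP}.

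Calamai--Zheng \cite{CZ} constructed $C^{1,1}_\beta$ geodesics under four assumptions: $D$ is smooth, $\beta_i<\frac12$, the endpoints are $C^3_\beta$, and their Ricci curvatures are bounded on one side. Zheng \cite{Zh} later treated all angles along a smooth divisor $\{s=0\}$. He proved $\om_{u_t}\le C\om$ for endpoints in $\cH_\beta$. For endpoints in a weighted $C^{3,\alpha}$ space he bounded $|s|^{2\kappa}\ddot u$, where $\kappa=\beta-\alpha\beta>0$, which allows $\ddot u$ to blow up along $D$. Other singular endpoints are considered by Aleyasin--Chen \cite{AC} and Chu--McCleerey \cite{CM}, using smooth reference metrics.

Our main result removes the restrictions on the divisor, the angles and the curvature, needs no third derivative and no weight, and controls all second derivatives.

\begin{thm}\label{main}
Let $\sigma$ be a Dini modulus and $\vphi_0,\vphi_1\in\cH^\sigma_\beta$. Then their geodesic is $C^{1,1}_\beta$. Moreover, on $U(1)\times[0,1]$ in every chart, its distributional derivatives satisfy
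\begin{equation}\label{full}
|u_{z_jz_l}|+|u_{z_j\bar z_l}|\le C|z_j|^{\beta_j-1}|z_l|^{\beta_l-1},\quad
|\dot u_{z_j}|\le C|z_j|^{\beta_j-1},\quad 0\le\ddot u\le C .
\end{equation}
It is the uniform limit, as $\tau\to0$, of approximate geodesics $u^\tau$ with the same endpoints, which are smooth on $M\times(0,1)$ and satisfy $C^{-1}\tau\Om\le\Om_{u^\tau}\le C\Om$.
\end{thm}

The approximate geodesics solve \eqref{approx} with $\delta=0$. Unlike \cite{CZ}, we make no claim of $C^{2,\alpha}_\beta$ regularity for them across $D$, and their second derivatives are only claimed to converge weakly.

It is natural to ask whether \emph{any} two K\"ahler cone metrics are joined by a $C^{1,1}_\beta$ geodesic. The next two theorems show that this is true at interior times and false at the endpoints.

\begin{thm}\label{rough}
Let $\vphi_0,\vphi_1\in\cH^\infty_\beta$. There are $C,\gamma>0$ such that their geodesic satisfies
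\[
0\le\om_{u_t}\le C\om,\qquad 0\le\ddot u\le C\,(t(1-t))^{\gamma-1}.
\]
In particular $\Om_u\le C(t(1-t))^{\gamma-1}\Om$.
\end{thm}

\begin{thm}\label{sharp}
Let $X,\om_X,D$ be arbitrary and let $p\in X$.
\begin{enumerate}
\item[(a)] For every non-Dini modulus $\sigma$ there are $\vphi_0,\vphi_1\in\cH_\beta^\infty$ such that $\om_{\vphi_0}-\om$ and $\om_{\vphi_1}-\om$ have modulus $\sigma$, but $\ddot u$ is unbounded.
\item[(b)] For every $\gamma\in(0,1)$ there are $\vphi_0,\vphi_1\in\cH_\beta^\infty$ such that $(t(1-t))^{1-\gamma}\ddot u$ is unbounded.
\end{enumerate}
In both cases the endpoints are smooth on $M\setminus\{p\}$. So they belong to $\cH_\beta$ if $p\in D$.
\end{thm}

The upper bound on $\om_{u_t}$ has no counterpart from below, by Xiao--Yao \cite{XY}. To our knowledge the estimates for $\ddot u$ are new even when $D=\emptyset$, where we obtain the following extension of \cite{CTW}.

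\begin{cor}\label{smooth}
On a compact K\"ahler manifold, the geodesic between two K\"ahler potentials with Dini continuous complex Hessians, for instance two $C^{2,\alpha}$ K\"ahler potentials, belongs to $C^{1,1}(X\times[0,1])$. On every such manifold this fails for some pair of $C^2$ K\"ahler potentials.
\end{cor}

The paper is arranged as follows. Section \ref{space} concerns the endpoints. Its main point is that a Dini cone metric is close to a flat cone at every location and scale.

Section \ref{apriori} contains the a priori estimates. The spatial Laplacian estimate is the analogue of those in \cite{He,GP,Zh}. We prove it by gluing coordinate expressions, which avoids the curvature computations of \cite{GP}. The real Hessian estimate is an infinitesimal form of the holomorphic perturbation argument of Bedford--Taylor \cite{BT} and Berman \cite{Be}. The estimates for $\ddot u$ use a cut-off of Pogorelov type. The central step is Proposition \ref{bgrad}, where we compare the endpoint with a flat cone at a scale given by the gradient of the solution. Its barrier is modelled on the Dini form of the Hopf lemma, and on the regularity theory of holomorphic discs with totally real boundary \cite{Ci}. Maxima are kept off $D$ by a variant of the device of Jeffres \cite{Je}.

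Section \ref{solve} proves Theorems \ref{main} and \ref{rough}, and Section \ref{examples} proves Theorem \ref{sharp}. The examples compare the geodesic with a time-independent subsolution by means of harmonic measure. Xiao--Yao \cite{XY} use this mechanism, with the same local model $-2(\im z_1)^2$, to make $\om_{u_t}$ degenerate. We combine it with the failure of the Hopf lemma on non-Dini domains.

\section{The space of K\"ahler cone metrics}\label{space}

Until the end of Section \ref{solve}, $C$ and $c$ are positive constants that depend only on $X$, $\om_X$, $D$, the charts, $\Lambda$, the sup norms of the endpoints, and $\sigma$ when it is present. We write $\asymp$ for equivalence up to such constants.

Let $s_i$ be a defining section of $V_i$, with a smooth Hermitian norm $|s_i|\le1$. For $0\le\delta\le1$ and a small fixed $c_0>0$ put
\begin{equation}\label{model}
\psi^\delta=c_0\sum_i(|s_i|^2+\delta^2)^{\beta_i},\quad \om^\delta=\om_{\psi^\delta},\quad
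\mu^\delta=\frac{\om_X^n}{\prod_i(|s_i|^2+\delta^2)^{1-\beta_i}} .
\end{equation}
The model cone metric $\om$ is $\om^\delta$ with $\delta=0$. We have
\[
\ddb(|s|^2+\delta^2)^\beta=\beta(\beta|s|^2+\delta^2)(|s|^2+\delta^2)^{\beta-2}\ii\langle\nabla s,\nabla s\rangle+O(1).
\]
Hence in a chart, with $m_j=(|z_j|^2+\delta^2)^{1/2}$,
\begin{equation}\label{equiv}
\om^\delta\asymp\hat\om:=\sum_jm_j^{2\beta_j-2}\ii dz_j\wedge d\bar z_j,\qquad \mu^\delta\asymp(\om^\delta)^n .
\end{equation}
If $\vphi\in\cH_\beta^\infty$, then locally $\psi+\vphi$ and $\psi-\vphi$ are psh for some continuous $\psi$. So $\vphi$ is continuous, and by elliptic regularity it is $C^1$ on $M$.

\begin{lem}\label{interp}
Let $b=\min\beta_j$. Let $\Delta$ be the closed polydisc of radius $\rho\le1$ about a point $x\in U(3)\setminus D$. If $f$ is continuous and $\pm\ddb f\le K\hat\om$ near $\Delta$, then
\[
|\p f|_{\hat\om}(x)\le C\big(\rho^{-1}\sup\nolimits_\Delta|f|+K\rho^{b}\big).
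\]
\end{lem}

\begin{proof}
Restrict $f$ to a coordinate line through $x$ and drop the index. Green's formula gives
\[
|f_z(z)|\le C\rho^{-1}\sup|f|+CKI,\qquad I=\int_{|\xi-z|<\rho}\frac{m(\xi)^{2\beta-2}}{|\xi-z|}\,dA(\xi).
\]
We need $m(z)^{1-\beta}I\le C\rho^\beta$. If $\beta=1$ or $m(z)\ge2\rho$, then $I\le C\rho\,m(z)^{2\beta-2}$, which suffices. Otherwise $m(\xi)\le3\rho$, so
\[
I\le C\rho^\beta\int_\CC\frac{m(\xi)^{\beta-2}}{|\xi-z|}\,dA\le C\rho^\beta m(z)^{\beta-1}.
\]
For the last step, use $m(\xi)\ge m(z)/2$ on the disc $|\xi-z|\le m(z)/2$, and $|\xi-z|\ge\frac13\max(m(z),|\xi|)$ outside it.
\end{proof}

In particular $|\p\vphi|_\om\le C$ for $\vphi\in\cH^\infty_\beta$. The next lemma shows that the vanishing conditions which are part of the definition in \cite{Do2} hold automatically.

\begin{lem}\label{vanish}
If $\vphi\in\cH^\sigma_\beta$, the coefficients of $\om_\vphi$ satisfy $|a_{j\bar l}|\le\sigma(|z_j|^{\beta_j})$ whenever $j\le k$ and $l\ne j$.
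\end{lem}

\begin{proof}
The coefficients extend continuously to $D$, and we must show that $a_{j\bar l}=0$ on $\{z_j=0\}$. Fix generic values of the coordinates other than $z_j,z_l$, and a segment $\Gamma$ in the punctured $z_l$-disc. Apply Stokes' theorem to the closed form $\om_\vphi$ on $\{r'\le|z_j|^{\beta_j}\le r\}\times\Gamma$, and let $r'\to0$. The integral of $\om_\vphi$ over $\{|z_j|^{\beta_j}=r\}\times\Gamma$ is then seen to be $O(r^2)$. On this surface $\om_\vphi=-2\beta_jr\,d\arg z_j\wedge\re(a_{j\bar l}\bar\varepsilon_l)$. Dividing by $r$ and letting $r\to0$ gives $\re\int_\Gamma a_{j\bar l}|_{z_j=0}\,\bar\varepsilon_l=0$. As $\Gamma$ is arbitrary, the claim follows.
\end{proof}

\begin{lem}[Flat models]\label{flat}
Let $\vphi\in\cH^\sigma_\beta$. There is $r_0>0$ with the following property. For every $x_0\in M$ and $0<r\le r_0$ there are an open neighbourhood $\cB$ of $x_0$, relatively compact in a chart, and, near $\overline\cB\setminus D$, a flat K\"ahler metric $\om^\flat$ and functions $f^\flat,\chi$, such that:
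\begin{enumerate}
\item[(i)] $|\om^\flat-\om_\vphi|_\om\le C\sigma(r)$, $\om^\flat\asymp\om$, and $(\om^\flat)^n$ is a constant multiple of $\om_{cone}^n$;
\item[(ii)] $\ddb f^\flat=\om_\vphi-\om^\flat$ and $|\p f^\flat|_\om\le Cr\sigma(r)$;
\item[(iii)] $\chi\ge0$ is smooth, $\chi(x_0)=0$, $\chi=1$ on $\p\cB$, and $\ddb\chi\le Cr^{-2}\om$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a chart with $x_0\in U(1)$. Put $r_j=|z_j(x_0)|^{\beta_j}$, $N_0=10/\min\beta_j$ and $J=\{j\le k: r_j\le N_0r\}$. Define
\[
y_j=\begin{cases}(2N_0r)^{-1/\beta_j}z_j,& j\in J,\\
r^{-1}r_j\big[(z_j/z_j(x_0))^{\beta_j}-1\big],& j\le k,\ j\notin J,\\
r^{-1}(z_j-z_j(x_0)),& j>k,\end{cases}
\]
using the principal branch. For small $r_0$ these are holomorphic coordinates on a polydisc $\Delta(4)\subset U(4)$, where $\Delta(a)=\{\max|y_j|<a\}$. This polydisc has $d$-diameter at most $Cr$, and on it
\[
r^{-2}\om\asymp\ddb\hat\psi,\qquad \hat\psi=\sum_{j\in J}|y_j|^{2\beta_j}+\sum_{j\notin J}|y_j|^2 .
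\]
Since $|y_j(x_0)|\le\frac12$ for all $j$, we obtain (iii) with $\cB=\Delta(1)$ and a fixed function $\chi$ of $y$.

Set
\[
\om^\flat=\sum_{j\in J}a_{j\bar j}(x_0)\ii\varepsilon_j\wedge\bar\varepsilon_j+r^2\sum_{j,l\notin J}a_{j\bar l}(x_0)\ii dy_j\wedge d\bar y_l .
\]
This form has constant coefficients in the local coordinates $z_j^{\beta_j}$ ($j\in J$), $y_j$ ($j\notin J$). For $j\notin J$ we have $r\,dy_j=e_j\varepsilon_j$ with $|e_j|=1$. Here $e_j=1$ if $j>k$, and $|e_j-1|\le Cr/r_j$ if $j\le k$. Let $j\le k$ and $l\ne j$. By Lemma \ref{vanish} and the concavity of $\sigma$,
\[
|a_{j\bar l}(x_0)|\le C\sigma(r)\ \ (j\in J),\qquad
|a_{j\bar l}(x_0)|\,|e_j-1|\le C\sigma(r_j)\frac r{r_j}\le C\sigma(r)\ \ (j\notin J).
\]
Since the $a_{j\bar l}$ oscillate by at most $C\sigma(r)$ on $\Delta(4)$, this proves (i).

Write $\om_\vphi-\om^\flat=\ddb f$ on $\Delta(4)$ with $f$ continuous. By (i), $\kappa\hat\psi\pm f$ are psh for $\kappa=Cr^2\sigma(r)$. Let $f_*,\hat\psi_*$ be the mollifications at radius $1$ in the variables $y$. The submean inequality gives $|f_*-f|\le\kappa(\hat\psi_*-\hat\psi)\le C\kappa$ on $\Delta(3)$. Every $C^m$ norm of $\ddb f_*$ there is $O(\kappa)$. By the local $\p\bar\p$-lemma with estimates for smooth forms, $|f_*-H|\le C\kappa$ on $\Delta(2)$ for some pluriharmonic $H$. Put $f^\flat=f-H$. Lemma \ref{interp}, in the coordinates $y$ with $\rho=\frac12$, gives $|\p f^\flat|_{r^{-2}\om}\le C\kappa$ on $\overline\cB\setminus D$. This is (ii).
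\end{proof}

In a chart, let $\mathsf D^2f(\xi)=\frac{d^2}{ds^2}f(z+s\xi)|_{s=0}$, $s\in\mathbb R$, be the real Hessian in the variables $z$. If $z'$ is a second chart, then on the overlap
\begin{equation}\label{change}
|\mathsf D^2_{z'}f|_{\om^\delta}\le C\big(|\mathsf D^2_zf|_{\om^\delta}+|\p f|_{\om^\delta}\big).
\end{equation}
Indeed, the two Hessians differ by $2\re\sum_lf_{z_l}\,\p^2_{z'}z_l(\xi,\xi)$, so we need $|\p^2_{z'}z_l(\xi,\xi)|\le Cm_l^{1-\beta_l}$ when $|\xi|_{\om^\delta}\le1$. If $z_l$ and $z'_{l'}$ define the same component of $D$, their quotient is a unit, and the left side is $O(|\xi_{l'}|+|z_l|)$, as required. In all other cases $m_l^{1-\beta_l}\asymp1$.

\begin{lem}\label{endhess}
If $\vphi\in\cH_\beta^\sigma$ and $\sigma$ is Dini, then $|\mathsf D^2\vphi|_\om\le C$ on $U(3)$, in the sense of distributions.
\end{lem}

\begin{proof}
Let $\Phi$ be $\vphi$ plus a smooth local potential of $\om_X$. By the classical Dini estimate for the Laplacian, $\Phi$ is $C^2$ off $D$. It suffices to bound $\Phi_{z_jz_l}$. Freeze all variables except $z=z_l$, at a point off $D$. Let $h(z)=\Phi_{z_j}$ if $j=l$, and $h(z)=|z_j|^{1-\beta_j}\Phi_{z_j}$ if $j\neq l$. Then $|h|\le C|z|^{\beta_l-1}$ and $h_{\bar z}=aw$. Here $a=a_{j\bar l}$ is bounded and has the Euclidean Dini modulus $\sigma(Cr^{\beta_l})$. The factor $w$ is constant if $l>k$. If $l\le k$ it is smooth on $\CC^*$ and homogeneous of degree $-q$, where $q=2-2\beta_l$ for $j=l$ and $q=1-\beta_l$ for $j\ne l$. The Cauchy--Pompeiu formula gives, for $0<|z|<3$,
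\[
h_z(z)=O(1)-\frac1\pi\,\mathrm{p.v.}\!\int_{|\xi|<7/2}\frac{a(\xi)w(\xi)}{(\xi-z)^2}\,dA(\xi).
\]
If $l>k$, this is bounded by the Dini condition. If $l\le k$, the region $|\xi-z|>|z|/6$ contributes $O(|z|^{-q})$ by scaling, because $0<q<2$. In the remaining disc we subtract $a(z)w(z)$ and use the Dini condition, and again get $O(|z|^{-q})$. This is the desired bound off $D$. The distributional Hessian has no part on $D$: cutting off at Euclidean distance $\rho$ from $D$ produces an error $O(\rho^{b})$, because $|\p\Phi|_\om\le C$.
\end{proof}

\begin{lem}\label{mollify}
Every $\vphi\in\cH^\infty_\beta$ is the uniform limit, as $\delta\to0$, of smooth functions $\vphi^\delta$ with $\om_{\vphi^\delta}\asymp\om^\delta$. If $\vphi\in\cH^\sigma_\beta$ with $\sigma$ Dini, then also $|\mathsf D^2\vphi^\delta|_{\om^\delta}\le C$ on each $\overline{U(2)}$.
\end{lem}

\begin{proof}
In each chart let $\vphi_U$ be the convolution of $\vphi$ with a product of radial one-variable mollifiers of radius $\delta$. For $0\le q<2$ the mollification of $|z_j|^{-q}$ is comparable to $m_j^{-q}$. Hence $\om_{\vphi_U}\asymp\om^\delta$ on $\overline{U(2)}$ for small $\delta$, and $|\p\vphi_U|_{\om^\delta}\le C$. In the Dini case Lemma \ref{endhess} also gives $|\mathsf D^2\vphi_U|_{\om^\delta}\le C$.

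On overlaps $\vphi_U-\vphi_{U'}\to0$ uniformly. By Lemma \ref{interp} with $\rho$ small, $|\p(\vphi_U-\vphi_{U'})|_{\om^\delta}\to0$ uniformly on $U(1)\cap U'(1)$. Take a partition of unity $\vartheta_U$ subordinate to the sets $U(1)$, and put $\vphi^\delta=\sum\vartheta_U\vphi_U$. Writing this locally as $\vphi_{U'}+\sum\vartheta_U(\vphi_U-\vphi_{U'})$, we find $|\om_{\vphi^\delta}-\sum\vartheta_U\om_{\vphi_U}|_{\om^\delta}\to0$. The Hessian bound follows from \eqref{change} and the product rule.
\end{proof}

\section{A priori estimates}\label{apriori}

Let $\vphi_0,\vphi_1\in\cH_\beta^\infty$. For $0<\tau\le1$ and small $\delta>0$ we consider the Dirichlet problem
\begin{equation}\label{approx}
\Om_u>0,\quad \Om_u^{n+1}=\tau\,\mu^\delta\wedge\ii d\zeta\wedge d\bar\zeta,\quad u|_{t=0}=\vphi_0^\delta,\quad u|_{t=1}=\vphi_1^\delta .
\end{equation}
For $\delta=0$ the boundary values are understood to be $\vphi_0,\vphi_1$. Constants do not depend on $\tau$ or $\delta$ unless this is indicated.

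\subsection{$L^\infty$ estimate}
Put $\underline u=(1-t)\vphi_0^\delta+t\vphi_1^\delta-A_0t(1-t)$. Lemmas \ref{interp} and \ref{mollify} bound $|\p(\vphi_1^\delta-\vphi_0^\delta)|_{\om^\delta}$. So for large $A_0$ we have $\Om_{\underline u}\ge c\,\om^\delta+A_0\ii d\zeta\wedge d\bar\zeta$, and $\underline u$ is a strict subsolution of \eqref{approx}.

On a compact K\"ahler manifold with smooth boundary, a complex Monge--Amp\`ere Dirichlet problem with smooth data, positive right side and a smooth strict subsolution has a unique smooth solution \cite{Gu,Ch,Bl}. Let $u=u^{\tau,\delta}$ be this solution. By uniqueness it is independent of $\im\zeta$, so it is convex in $t$. Thus $\underline u\le u\le(1-t)\vphi^\delta_0+t\vphi_1^\delta$, and by convexity
\begin{equation}\label{C0}
|u|+|\dot u|\le C .
\end{equation}

Let $(g_{a\bar b})$ be the matrix of $\Om_u$ in the coordinates $(z,\zeta)$, and set
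\[
F=\log\det(g_{a\bar b}),\qquad L=g^{a\bar b}\p_a\p_{\bar b},\qquad G=g^{\zeta\bar\zeta},\qquad T=\tr_{\Om_u}\om^\delta .
\]
Note that $g_{\zeta\bar\zeta}=\ddot u$, that $F$ does not depend on $\zeta$, and that $Lf(t)=f''(t)G$. Hadamard's inequality for the inverse matrix gives $GT^n\ge c/\tau$. Consequently $T+G\ge c\tau^{-1/(n+1)}$, and
\begin{equation}\label{absorb}
\text{for every $C'$ there is $C''$ such that}\quad C'\le T+C''G .
\end{equation}

Differentiating the equation twice in a coordinate direction $e$ gives $Lg_{e\bar e}=F_{e\bar e}+|\p_eg|_g^2$. Since $\p_ag_{e\bar e}=\p_eg_{a\bar e}$, the Cauchy--Schwarz inequality gives $|\p g_{e\bar e}|_g^2\le g_{e\bar e}|\p_eg|_g^2$. Therefore
\begin{equation}\label{logsub}
L\log g_{e\bar e}\ge F_{e\bar e}/g_{e\bar e},\qquad\text{and in particular}\quad L\log\ddot u\ge0 .
\end{equation}

\subsection{Interior Laplacian estimate}
In each chart fix a smooth function $0\le\chi_U\le1$ that vanishes on $U(1)$ and equals $1$ on $\p U(2)$. Put
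\[
\Psi_U=B\chi_U+A(u-\psi^\delta)-A't^2 .
\]
We have $L(u-\psi^\delta)=n+1-T$. So, given $B$ and $C_0$, we can use \eqref{absorb} to choose $A$ and then $A'$ such that
\begin{equation}\label{Psi}
L\Psi_U\le-C_0(T+G).
\end{equation}

\begin{prop}\label{lap}
We have $\om_{u_t}\le C\om^\delta$, $|\p u_t|_{\om^\delta}\le C$, and
\begin{equation}\label{TG}
\ddot u\le CT/G .
\end{equation}
\end{prop}

\begin{proof}
In a chart let $\phi_j=(1-\beta_j)\log(|s_j|^2+\delta^2)$ for $j\le k$, where $s_j$ is the section vanishing on $\{z_j=0\}$. Let $\phi_j=0$ for $j>k$. Then $\ddb\phi_j\ge-C\om_X$. Since $|s_l|^2/|z_l|^2$ is smooth and positive, $|(\phi_l)_{j\bar j}|\le C$ for $l\ne j$. As $F+\sum\phi_l$ has bounded second derivatives, $F_{j\bar j}\ge-(\phi_j)_{j\bar j}-C$.

Every semipositive form $\vartheta$ satisfies $\tr_{\Om_u}\vartheta\ge\vartheta_{j\bar j}/g_{j\bar j}$. Applied to $\om_X$ and to $\ddb\phi_j+C\om_X$, this gives $1/g_{j\bar j}\le CT$ and $L\phi_j\ge(\phi_j)_{j\bar j}/g_{j\bar j}-CT$. Adding \eqref{logsub}, we get
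\begin{equation}\label{cancel}
L(\log g_{j\bar j}+\phi_j)\ge-CT .
\end{equation}

By \eqref{equiv}, $\max_j(\log g_{j\bar j}+\phi_j)$ differs from $\log\tr_{\om^\delta}\om_{u_t}$ by at most a constant $C_1$ in each chart. Take $B>2C_1$, and take $C_0$ larger than the constant in \eqref{cancel}. Maximize $\log g_{j\bar j}+\phi_j-\Psi_U$ over all charts $U$, all $j$, and all points of $\overline{U(2)}\times R$. The maximum does not lie over $\p U(2)$, since such a point belongs to some $U'(1)$, and $U'$ gives a larger value. By \eqref{Psi} and \eqref{cancel} it is not an interior maximum. So it occurs at $t=0$ or $t=1$, where Lemma \ref{mollify} bounds it. This proves the first estimate, and Lemma \ref{interp} gives the second.

For the third, diagonalize $\om_{u_t}$ at a point, with eigenvalues $\lambda_j$. Then $G^{-1}=\ddot u-\sum|\dot u_j|^2/\lambda_j$ and $g^{j\bar j}=\lambda_j^{-1}+G|\dot u_j|^2\lambda_j^{-2}$. Hence $n-1+G\ddot u=\sum\lambda_jg^{j\bar j}\le CT$.
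\end{proof}

\subsection{Interior estimate in the time direction}
For $0<r\le\frac13$ we use the cut-off $\eta(t)=(t-r)(3r-t)/r^2$ on $(r,3r)$. It satisfies $0<\eta\le1=\eta(2r)$ and
\begin{equation}\label{eta}
L\log\eta\ge-CG/(r\eta)^2 .
\end{equation}

\begin{prop}\label{time}
There is $\gamma\in(0,1]$ such that $\ddot u\le C(t(1-t))^{\gamma-1}$.
\end{prop}

\begin{proof}
Let $W=t\dot u-u+\vphi_0^\delta+Kt^2$. Since $L\dot u=0$ and $\dot u_{\bar b}=g_{\zeta\bar b}$, we have $L(t\dot u)=2$. Thus $LW=\tr_{\Om_u}\om_{\vphi_0^\delta}-(n-1)+2KG$. By \eqref{absorb} we can fix $K>0$ so that $LW\ge c(T+G)$. Also $W|_{t=0}=0$, $\dot W=t(\ddot u+2K)$ and $W\le C$. By the maximum principle, the increasing function $w(t)=\max_XW(\cdot,t)$ is convex.

Suppose that $l(t)$ is affine, that $W\le l$ for $r\le t\le3r$, and that $\theta>0$. We claim that
\begin{equation}\label{pog}
\ddot u+2K\le C\theta r^{-2}\exp\big((l-W)/\theta\big)\qquad\text{at }t=2r .
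\end{equation}
Consider a maximum point of $\log(\ddot u+2K)+2\log\eta+(W-l)/\theta$ on $X\times(r,3r)$. The first term is a convex increasing function of $\log\ddot u$. So \eqref{logsub} and \eqref{eta} give $c(T+G)/\theta\le CG/(r\eta)^2$ at this point. By \eqref{TG}, $\eta^2(\ddot u+2K)\le C\theta r^{-2}$ there. As $W\le l$, the maximum is at most $\log(C\theta r^{-2})$, which proves \eqref{pog}.

Now let $l$ be the chord of $w$ over $[r,3r]$. Since $w(r)\le w(2r)/2$,
\[
0\le l(2r)-w(2r)\le\tfrac12w(3r)-\tfrac34w(2r)=:\theta_0 .
\]
Let $x$ maximize $W(\cdot,2r)$. For $t\le2r$ we have $W(x,t)\le t\,w(2r)/(2r)$, with equality at $t=2r$. Hence $\dot W(x,2r)\ge w(2r)/(2r)$. By \eqref{pog}, for every $\theta>\theta_0$,
\[
w(2r)\le4r^2\big(\ddot u(x,2r)+2K\big)\le C\theta .
\]
It follows that $w(3r)\ge\frac32(1+c)\,w(2r)$ for all $r\le\frac13$. Iterating, we get $w(t)\le Ct^{1+\gamma}$ for some $\gamma\in(0,1]$.

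Finally, \eqref{pog} with $l=\theta=w(3r)$ gives $\ddot u(\cdot,2r)\le Cr^{\gamma-1}$. This covers $t\le\frac12$, and the other half is symmetric.
\end{proof}

\subsection{Real Hessian estimate}

\begin{prop}\label{hess}
Suppose that $\vphi_0,\vphi_1\in\cH^\sigma_\beta$ with $\sigma$ Dini. For each small $\delta$ there is $\tau(\delta)>0$ such that $|\mathsf D^2u_t|_{\om^\delta}\le C$ on every $U(1)$ whenever $\tau\le\tau(\delta)$.
\end{prop}

\begin{proof}
In a chart let $\Phi$ be $u$ plus a fixed smooth potential of $\om_X$, and put
\[
\lambda_U=\max\{\mathsf D^2\Phi(\xi):\ \xi\in\CC^n,\ |\xi_j|\le m_j^{1-\beta_j}\text{ for all }j\}.
\]
Since $\mathsf D^2\Phi(\xi)+\mathsf D^2\Phi(\ii\xi)\ge0$, we have $\lambda_U\asymp|\mathsf D^2\Phi|_{\om^\delta}$. By \eqref{change} and Proposition \ref{lap}, $1+\lambda_U\asymp1+\lambda_{U'}$ on overlaps. Maximize $\log(1+\lambda_U)-\Psi_U$ over all charts and all points of $\overline{U(2)}\times R$, with $B$ large and $C_0=1$. As before, the maximum point $p$ does not lie over $\p U(2)$. If it has $t=0$ or $t=1$, Lemma \ref{mollify} finishes the proof. We show that it cannot be interior when $\tau$ is small.

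Suppose it is, and let $\xi^0$ realize $\lambda_U(p)$. Expand at $p$, in the variables $(z,\zeta)$:
\[
\Psi_U=\Psi_U(p)+\re q+h+O_3,\qquad (1-\beta_j)\log\frac{m_j}{m_j(p)}=\re q_j+h_j+O_3 .
\]
Here $q,q_j$ are holomorphic polynomials vanishing at $p$, $h,h_j$ are the Levi forms at $p$, and $O_3$ denotes terms of third order. Note that $h_j\ge0$. Define the holomorphic functions $\xi_j=\xi_j^0\exp(q_j-q/2)$, and put $H=\mathsf D^2\Phi(\xi)$. Then $|\xi_j|\le m_j^{1-\beta_j}\exp(-\frac12\re q+O_3)$. Since $p$ is a maximum point,
\[
H+|e^{-q/2}|^2\le(1+\lambda_U)e^{-\re q+O_3}\le(1+\lambda_U(p))\,e^{h+O_3},
\]
with equality at $p$. As $|e^{-q/2}|^2$ is psh, \eqref{Psi} gives at $p$
\begin{equation}\label{upperH}
LH\le(1+\lambda_U)L\Psi_U\le-c\tau^{-1/(n+1)} .
\end{equation}

On the other hand, for small real $s$ the function $\Phi^s(z,\zeta)=\Phi(z+s\xi(z,\zeta),\zeta)$ is the pull-back of $\Phi$ by a holomorphic map. Hence
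\[
\log\det(\Phi^s_{a\bar b})=F(z+s\xi)+\log|\det(I+s\,\p_z\xi)|^2 .
\]
Differentiate twice at $s=0$. By the concavity of $\log\det$,
\[
LH\ge\mathsf D^2F(\xi)-2\re\tr\big((\p_z\xi)^2\big).
\]
At $p$, the matrix $\p_z\xi$ involves only $\xi^0$ and the first $z$-derivatives of $\Psi_U$ and of $\log m_j$. So by Proposition \ref{lap} the right side is at least $-C_\delta$, where $C_\delta$ does not depend on $\tau$. For small $\tau$ this contradicts \eqref{upperH}.
\end{proof}

\subsection{Boundary Hessian estimate}
In this subsection $\delta=0$ and $\vphi_0,\vphi_1\in\cH^\sigma_\beta$ with $\sigma$ Dini. After adding $r$ to $\sigma(r)$, we may assume $\sigma(r)\ge r$. We let $u$ be a continuous solution of \eqref{approx} that is independent of $\im\zeta$, is smooth on $M\times(0,1)$, and satisfies \eqref{C0} and the bounds of Propositions \ref{lap} and \ref{time}. Such a solution is constructed in Section \ref{solve}. The pointwise inequalities \eqref{absorb}, \eqref{logsub} and \eqref{eta} hold on $M\times(0,1)$.

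Put $\ell=\sum\log|s_i|^2$. Then $\ell\le0$, $\ell\to-\infty$ at $D$, and $L\ell\ge-CT$ off $D$. Given a flat model of $\vphi_0$ from Lemma \ref{flat} at scale $r$, set
\[
N=|\p(u_t-\vphi_0)|_{\om_{\vphi_0}},\qquad v=u-\vphi_0+f^\flat,\qquad N^\flat=|\p v_t|_{\om^\flat}.
\]
Here $\p$ acts on $X$ only. By Lemma \ref{flat},
\begin{equation}\label{NN}
|N-N^\flat|\le C\sigma(r)\big(r+\min(N,N^\flat)\big)\qquad\text{on }(\overline\cB\setminus D)\times(0,1).
\end{equation}
Lemma \ref{interp} with $\rho=\sqrt t$, together with \eqref{C0}, gives the preliminary bound
\begin{equation}\label{prelim}
N\le Ct^{b/2},\qquad b=\min\{1,\beta_1,\beta_2,\dots\}.
\end{equation}

\begin{lem}\label{bochner}
At a point where $N^\flat>0$, let $\Theta$ be a $C^2$ function with $\Theta''(N^\flat)\ge\lambda$ and $\Theta'(N^\flat)\ge\lambda N^\flat$, where $\lambda\ge0$. Then
\[
L\Theta(N^\flat)\ge\lambda(cT-n)-C\Theta'(N^\flat).
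\]
For $\Theta(s)=s^2$ and $\lambda=2$ this also holds where $N^\flat=0$.
\end{lem}

\begin{proof}
We have $\Om_u=\om^\flat+\ddb v$, so $v$ is smooth off $D$. Use local holomorphic coordinates $w$ in which $\om^\flat$ is Euclidean, and put $Y=(v_{w_1},\dots,v_{w_n})$. In these coordinates the logarithm of $\det(g_{a\bar b})$ is a constant plus $\log(\mu^0/\om_{cone}^n)$. The latter is a smooth function of $z$ across $D$, so its $\om$-gradient is bounded. Differentiating the equation gives $|LY|\le C$. Moreover,
\[
\sum_{j\le n}g^{a\bar b}v_{a\bar j}v_{j\bar b}=\sum_{j\le n}(g_{j\bar j}-2+g^{j\bar j})\ge\tr_{\Om_u}\om^\flat-2n .
\]
So the $2n$ real components of $Y$ satisfy $\sum_\alpha|\p Y^\alpha|_g^2\ge cT-n$, where $\p$ now acts on all variables. The real Hessian of $Y\mapsto\Theta(|Y|)$ is at least $\lambda I$, and the chain rule gives the claim.
\end{proof}

\begin{prop}\label{bgrad}
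$N\le Ct$ on $M\times(0,1)$.
\end{prop}

\begin{proof}
By the Dini condition there is a function $S$ on $[0,\infty)$ with $S(0)=S'(0)=0$ and $S''(r)=\sigma(r)/r$. Note that $S''\ge1$, that $S''$ is nonincreasing, and that $\sigma\le S'$.

By \eqref{NN} there is $C_1\ge1$ such that $|N-N^\flat|\le C_1r\sigma(r)$ wherever $\min(N,N^\flat)\le2r$. Put $B=8C_1$. The remaining constants are chosen in the following order.
\begin{itemize}
\item $K\ge48B$ is large, as specified at the end of the proof.
\item $r_1\le\min(r_0,\frac12)$ satisfies $KS'(2r_1)\le1$.
\item $t_1\le r_1$ is such that $N\le r_1$ for $t\le t_1$. This uses \eqref{prelim}.
\item $A>8r_1/t_1$ is large, as specified at the end of the proof.
\end{itemize}
Let $\Theta(s)=s+KS(s)$, so that $1\le\Theta'\le2$ on $[0,2r_1]$. We claim that
\[
E:=\Theta(N)-A\,(t-S(t))\le0\qquad\text{on }M\times(0,t_1].
\]
Together with \eqref{prelim}, this implies the proposition.

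\emph{Step 1: choice of a scale.} Suppose that $E_*=\sup E>0$. Wherever $E>E_*/2$ we have $N\ge E_*/4$. Hence there is a point $(x_0,t_0)$ such that, with $r=N(x_0,t_0)\in(0,r_1]$ and $\theta=r\sigma(r)$,
\[
E(x_0,t_0)\ge E_*-\theta .
\]
Take the flat model of $\vphi_0$ at $x_0$ at scale $r$. Note that $\sigma(r)\le1/K$, so $C_1\theta\le r/8$. On the set
\[
\mathcal R=\{(x,t)\in(\overline\cB\setminus D)\times(0,t_1]:\ |N^\flat-r|\le r/2\}
\]
we have $3r/8\le N\le2r$ and $|\Theta(N)-\Theta(N^\flat)|\le2C_1\theta$. Define on $\mathcal R$
\[
E^\flat=\Theta(N^\flat)-A\,(t-S(t))-B\theta\Big(\chi+\frac{4(N^\flat-r)^2}{r^2}\Big)+\kappa\ell ,
\]
where $0<\kappa\le1$ is so small that $\kappa\ell(x_0)\ge-\theta$.

\emph{Step 2: $E^\flat$ has an interior maximum, at which $t\le r$.} At $(x_0,t_0)$ we have $\chi=0$ and $|N^\flat-r|\le r/8$. So this point lies in $\mathcal R$, and
\[
E^\flat(x_0,t_0)\ge E_*-\big(2+2C_1+\tfrac B{16}\big)\theta\ge E_*-5C_1\theta\ge-r .
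\]
If $x\in\p\cB$ or $|N^\flat-r|=r/2$, then $E^\flat\le E_*+2C_1\theta-B\theta=E_*-6C_1\theta$. If $E^\flat\ge-r$, then $At/2\le\Theta(N^\flat)+r\le4r$, so $t<t_1$ and $t\le r$. By \eqref{prelim}, $t$ is bounded away from $0$ on $\mathcal R$. Finally $E^\flat\to-\infty$ at $D$. This proves the assertion.

\emph{Step 3: contradiction.} Put $\tilde\Theta(s)=\Theta(s)-4B\frac{\sigma(r)}r(s-r)^2$. For $r/2\le s\le3r/2$ we have $\sigma(s)/s\ge\frac23\sigma(r)/r$. Using $K\ge48B$ and $K\sigma(r)\le1$, we find
\[
\tilde\Theta''\ge\frac K2\frac{\sigma(r)}r,\qquad \frac34\le\tilde\Theta'\le3,\qquad \frac{\tilde\Theta'}s\ge\frac1{2r}\ge\frac K2\frac{\sigma(r)}r .
\]
At the maximum point, Lemmas \ref{bochner} and \ref{flat}(iii) therefore give
\[
0\ge LE^\flat\ge\frac{\sigma(r)}r\Big(\frac K2(cT-n)-CBT\Big)+A\frac{\sigma(t)}tG-C-CT .
\]
Since $t\le r$, we have $\sigma(t)/t\ge\sigma(r)/r\ge1$. Dividing by $\sigma(r)/r$, we obtain
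\[
\Big(\frac{cK}2-CB-C\Big)T+AG\le\frac{nK}2+C,
\]
where $c$ and $C$ do not depend on $K$ or $A$. Choose $K$ so that the coefficient of $T$ is at least $1$. For $A$ large this contradicts \eqref{absorb}.
\end{proof}

\begin{prop}\label{bhess}
$\ddot u\le C$ on $M\times(0,1)$.
\end{prop}

\begin{proof}
By Proposition \ref{time} and symmetry, it suffices to bound $\ddot u(\cdot,2r)$ for small $r$. The number $Z=\sup_{M\times(r,3r)}\eta^2\ddot u$ is finite by Proposition \ref{time}. Choose $(x_0,t_0)$ where $\eta^2\ddot u\ge Z/2$. Take the flat model of $\vphi_0$ at $x_0$ at scale $\varrho=\Gamma r$, with $\Gamma$ to be fixed. On $(\overline\cB\setminus D)\times(r,3r)$ consider
\[
E=\log(\eta^2\ddot u)+K(N^\flat/\varrho)^2-3\chi+\kappa\ell,\qquad 0<\kappa\le1 .
\]
By \eqref{logsub}, \eqref{eta} and Lemmas \ref{flat} and \ref{bochner},
\[
\varrho^2LE\ge(2cK-C)T-C\Gamma^2\eta^{-2}G-2nK-CKN^\flat .
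\]
Fix $K$ so that $2cK-C\ge2$. Proposition \ref{bgrad} and \eqref{NN} give $N^\flat/\varrho\le C(\Gamma^{-1}+\sigma(\varrho))$. So we can fix $\Gamma$, and then $r_2>0$, such that $\varrho\le\min(r_0,1)$ and $K(N^\flat/\varrho)^2\le1$ whenever $r\le r_2$.

For small $\kappa$ we have $E(x_0,t_0)\ge\log Z-1$. On the other hand $E\le\log Z-2$ over $\p\cB$, and $E\to-\infty$ at $D$ and at $t=r,3r$. Thus $E$ has an interior maximum, and at that point $\log(\eta^2\ddot u)\ge\log Z-2$. At the same point $2T\le C\eta^{-2}G+C$, so $T\le C\eta^{-2}G$ by \eqref{absorb}. Now \eqref{TG} gives $\eta^2\ddot u\le C$ there. Hence $Z\le C$.
\end{proof}

\section{Solving the geodesic equation}\label{solve}

\subsection{Arbitrary endpoints}

\begin{proof}[Proof of Theorem \ref{rough}]
By \eqref{C0}, Proposition \ref{lap} and $\om^\delta\le C\om$, the functions $u^{\tau,\delta}$ are uniformly Lipschitz for the distance of $\Om$. The Monge--Amp\`ere operator is continuous under uniform convergence \cite{BT}, and $\mu^\delta\le\mu^0$ has bounded mass. So every uniform limit as $(\tau,\delta)\to(0,0)$ solves \eqref{geo}. By uniqueness, $u^{\tau,\delta}$ converges uniformly to the geodesic.

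The bounds of Propositions \ref{lap} and \ref{time} pass to the limit. A semipositive Hermitian matrix split into two diagonal blocks is at most twice its block diagonal part. Hence
\begin{equation}\label{block}
\Om_{u^{\tau,\delta}}\le C\om+2\ddot u^{\tau,\delta}\,\ii d\zeta\wedge d\bar\zeta\le C(t(1-t))^{\gamma-1}\Om ,
\end{equation}
and this also passes to the limit.
\end{proof}

\subsection{Dini endpoints}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\tau$, and let $u^\tau$ be a uniform limit of $u^{\tau,\delta}$ along a sequence $\delta\to0$. On compact subsets of $M\times(0,1)$, \eqref{block} and the equation bound $\Om_{u^{\tau,\delta}}$ above and below independently of $\delta$. The complex Evans--Krylov estimate \cite{Bl2} and the Schauder estimates then bound all derivatives there. Thus $u^\tau$ is smooth on $M\times(0,1)$, solves \eqref{approx} with $\delta=0$, and inherits \eqref{C0} and Propositions \ref{lap} and \ref{time}.

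Proposition \ref{bhess} now gives $\Om_{u^\tau}\le C\Om$ on $M\times(0,1)$. By \eqref{block}, $\Om_{u^\tau}$ has no mass on $D\times(0,1)$, so the inequality holds as currents. The equation then gives $\Om_{u^\tau}\ge c\tau\Om$. As in the previous proof, $u^\tau\to u$ uniformly when $\tau\to0$. Hence $0\le\Om_u\le C\Om$.

This contains all of \eqref{full} except the bound on $u_{z_jz_l}$. That bound follows from Proposition \ref{hess}, on letting $\delta\to0$ with $\tau=\min(\delta,\tau(\delta))$.
\end{proof}

\begin{rem}
Suppose that all $\beta_i<\frac12$. Integrating \eqref{full} along rays gives $|u_{z_j}|\le C|z_j|^{2\beta_j-1}$ for $j\le k$. The only nonzero Christoffel symbols of $\om_{cone}$ are $\Gamma^j_{jj}=(\beta_j-1)/z_j$. So the Levi-Civita Hessian of $u$ with respect to $\om_{cone}$ is bounded as well. If $\frac12<\beta_j<1$, this is false even for the function $\re z_j$. That is why \eqref{full} is stated with coordinate derivatives.
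\end{rem}

\section{Optimality of the estimates}\label{examples}

\subsection{Local models}
Write $z=(z_1,z')\in\CC^n$, $y=\im z_1$ and $\om_E=\ddb|z|^2$. Define
\[
Q=\max\{\re z_1^2,\ 1+\log|z|^2\}\quad(|z|\le1),\qquad Q=|z|^2\quad(|z|\ge1).
\]
This continuous function is psh. On the unit sphere the submean inequality holds because $Q\ge1+\log|z|^2$ everywhere, with equality on the sphere. The function $P=Q-|z|^2$ is nonpositive and supported in the closed unit ball, and
\[
Q=\re z_1^2,\qquad P=-2y^2-|z'|^2\qquad\text{for }|z|\le\tfrac12 .
\]

A \emph{configuration} consists of two functions $f_0,f_1\ge P$, compactly supported in $\{|z|<\frac12\}$, and a Jordan domain
\[
\cA=\{\phi(|z_1|)<y<y_*\}\subset\{|z_1|<\tfrac14,\ z'=0\},
\]
such that $f_0=P$ on the lower boundary arc $\{y=\phi(|z_1|)\}$ and $f_1=P$ on the upper one $\{y=y_*\}$. We let $h$ be the harmonic measure of the upper arc in $\cA$, and $W=(f_0-P)|_{\cA}$. The $C^{2,\sigma}$ norm of $f$ means its $C^2$ norm plus the least $C$ such that $\mathsf D^2f$ has Euclidean modulus $C\sigma$.

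\begin{lem}\label{config}
\begin{enumerate}
\item[(a)] If $\sigma$ is not Dini, there are configurations with $f_0,f_1$ arbitrarily small in $C^{2,\sigma}$ and $\sup_\cA W/h^2=\infty$.
\item[(b)] If $0<\gamma<1$, there is a configuration with $\sup_\cA W/h^{1+\gamma}=\infty$ in which $f_0,f_1\in C^{1,1}$, and $\om_E+\ddb f_0$, $\om_E+\ddb f_1$ are bounded above and below by positive multiples of $\om_E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ be a cut-off supported in $\{|z|<\frac12\}$ and equal to $1$ on $\{|z|\le\frac14\}$. In both cases take $f_1=2(y-y_*\chi)^2-2y^2$, where $y_*>0$ is small and is chosen last. Then $f_1\ge P$, equality holds on the upper arc, and $\|f_1\|_{C^3}=O(y_*)$.

(a) Let $\tilde\sigma(r)$ be the average of $\sigma(rs)$ against a smooth probability density in $s$ supported in $[1,2]$. Then $\sigma\le\tilde\sigma\le2\sigma$ and $|r^m\tilde\sigma^{(m)}|\le C_m\sigma$. For small $a>0$ put
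\[
\phi(r)=a\,r\tilde\sigma(r),\qquad f_0=2\big(y-\chi\,\phi(|z|)\big)^2-2y^2 .
\]
For $m\le3$, the derivatives of $f_0$ of order $m$ are $O(a|z|^{2-m}\sigma(|z|))$. Since $\sigma(r)/r$ is nonincreasing, the $C^{2,\sigma}$ norm of $f_0$ is $O(a)$. For small $y_*$ we have a configuration, and $W=2(y-\phi(|z_1|))^2$.

Suppose that $W\le Ch^2$. Then the inner normal derivative of $h$ is at least some $c>0$ on the lower arc, which is smooth away from $0$. Extend $h$ by zero to the half-disc $\{|z_1|<y_*,\ y>0\}$. The extension is subharmonic, and its Riesz measure $\pi_h$ dominates a positive multiple of arc length on the lower arc. Its least harmonic majorant is at most the harmonic measure of the semicircle, which is $O(y)$ at the point $\ii y$. Since $h\ge0$, the Riesz decomposition gives
\[
\int\mathcal G(\ii y,\xi)\,d\pi_h(\xi)\le Cy,
\]
where $\mathcal G\ge0$ is the Green function of the half-disc. Divide by $y$ and let $y\to0$. Fatou's lemma gives $\int\im\xi\,(|\xi|^{-2}-y_*^{-2})\,d\pi_h<\infty$. Thus $\int_0\phi(r)r^{-2}dr<\infty$, which says that $\sigma$ is Dini. This is a contradiction.

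(b) Choose $\alpha\in(\pi/4,\pi/2)$ with $(1+\gamma)\pi/(2\alpha)>2$, and put $\phi(r)=r\cos\alpha$. Then $\{y>\phi(|z_1|)\}$ is a sector of opening $2\alpha$. Its sides cut the unit circle into two arcs, each of length $\pi/q$ for some $q<2$. Parametrize such an arc by $\vartheta\in[0,\pi/q]$, and define on it
\[
g=\sqrt{s^2+a^2}-a,\qquad s=\sin q\vartheta .
\]
Then $g=g'=0$ at the ends of the arc, $g>0$ inside it, and
\[
g''+4g\ge\frac{q^2a^2(1-s^2)}{(s^2+a^2)^{3/2}}+(4-q^2)s-4a .
\]
If $s\ge5a/(4-q^2)$, the right side is at least $a$. Otherwise the first term is at least $c/a$. So for small $a>0$, the function $W_*=|z_1|^2g(\arg z_1)$ is $C^{1,1}$ and its Laplacian lies between positive constants.

Let $\chi_2(z')$ be a cut-off supported in $\{|z'|<\frac14\}$ with $\chi_2(0)=1$. For small $\kappa>0$, let $\chi_1(z_1)$ be a logarithmic cut-off: it equals $1$ near $0$, is supported in $\{|z_1|<\kappa\}$, and satisfies $|z_1||\nabla\chi_1|+|z_1|^2|\nabla^2\chi_1|\le\kappa$. Put $f_0=\chi_1\chi_2(W_*-2y^2)$. Then $f_0\ge P$, and
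\[
\om_E+\ddb f_0=(1-\chi_1\chi_2)\om_E+\chi_1\chi_2\ddb(W_*+|z'|^2)+O(\kappa),
\]
which is uniformly positive for small $\kappa$. For small $y_*$ we have a configuration with $W=W_*$. On the imaginary axis $W=cy^2$, while $h\le Cy^{\pi/(2\alpha)}$ by comparison with harmonic measure in the sector of radius $y_*$. Hence $W/h^{1+\gamma}\to\infty$ as $y\to0$.
\end{proof}

\subsection{Global examples}

\begin{proof}[Proof of Theorem \ref{sharp}]
In case (a) put $\gamma=1$. Choose disjoint closed coordinate balls $B_\nu\subset M\setminus\{p\}$, $\nu\ge1$, that shrink to $p$.

\emph{Step 1: flattening.} Near the centre of $B_\nu$ we have $\om=\ddb(|z|^2+E)$ in suitable coordinates, with $E$ smooth and $E=O(|z|^3)$. Let $e_\nu$ be $-E$ multiplied by a cut-off at a small scale $\lambda_\nu$. Its $C^2$ norm is $O(\lambda_\nu)$, and its $C^3$ norm stays bounded as $\lambda_\nu\to0$. In case (a) its $C^{2,\sigma}$ norm is therefore $O(\lambda_\nu/\sigma(\lambda_\nu))$. This tends to $0$, since otherwise $\sigma(r)\le Cr$ would be Dini. After rescaling the coordinates,
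\[
\om+\ddb e_\nu=\lambda_\nu^2\om_E\qquad\text{on }\{|z|<2\}\subset B_\nu .
\]

\emph{Step 2: the endpoints.} In $B_\nu$ place a configuration $(f_{0,\nu},f_{1,\nu},\cA_\nu)$ from Lemma \ref{config}. In case (b) use the same one for every $\nu$. Choose a point $x_\nu\in\cA_\nu$ at which the values $h_\nu=h(x_\nu)$ and $W_\nu=W(x_\nu)$ satisfy
\[
h_\nu\le\tfrac14,\qquad \lambda_\nu^2W_\nu\ge\nu\,h_\nu^{1+\gamma}.
\]
For $j=0,1$, mollify $f_{j,\nu}$ and add a small multiple of a fixed cut-off. This gives smooth functions $\tilde f_{j,\nu}$, supported in the unit ball, with
\[
f_{j,\nu}\le\tilde f_{j,\nu}\le f_{j,\nu}+W_\nu/4,
\]
which obey the $C^{2,\sigma}$ bound (in case (a)) or the $C^{1,1}$ and metric bounds (in case (b)) of $f_{j,\nu}$ up to a factor $2$. Define
\[
\vphi_j=\psi^0+\sum_\nu(e_\nu+\lambda_\nu^2\tilde f_{j,\nu}),\qquad
\mathcal P=\psi^0+\sum_\nu(e_\nu+\lambda_\nu^2P),
\]
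where the $\nu$-th terms are written in the coordinates of $B_\nu$.

We take $\lambda_\nu$, and in case (a) then the configuration, small enough that the following hold. The series converge uniformly, and $|\ddb e_\nu|_\om\le\frac14$. In case (a), the $\nu$-th term of $\vphi_j$ has $C^2$ norm at most $2^{-\nu}$, and its $\ddb$ has $\om$-norm at most $\frac12$ and modulus $2^{-\nu}\sigma$. This is possible because $B_\nu$ is a compact subset of $M$. Then $\vphi_0,\vphi_1$ have the properties required of the endpoints. The function $\mathcal P$ is $\om_X$-psh and $\mathcal P\le\min(\vphi_0,\vphi_1)$. Hence the geodesic satisfies $u\ge\mathcal P$.

\emph{Step 3: the lower bound for $\ddot u$.} On $\overline{\cA_\nu}\times[0,1]$ put $v=\lambda_\nu^{-2}(u-\mathcal P)\ge0$. The form $\om_{\mathcal P}=\lambda_\nu^2\ddb Q$ vanishes on $\cA_\nu$, so $v$ is psh in $(z_1,\zeta)$. As $h$ is the real part of a holomorphic function, $z_1\mapsto v(z_1,h(z_1))$ is bounded and subharmonic on $\cA_\nu$. Its boundary values are at most $W_\nu/4$ on both open arcs. Hence $v(x_\nu,h_\nu)\le W_\nu/4$. Also $v(x_\nu,0)\ge W_\nu$ and $v(x_\nu,2h_\nu)\ge0$. Therefore
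\[
u(x_\nu,0)-2u(x_\nu,h_\nu)+u(x_\nu,2h_\nu)\ge\tfrac12\lambda_\nu^2W_\nu\ge\tfrac\nu2\,h_\nu^{1+\gamma}.
\]
Suppose that $\ddot u\le K(t(1-t))^{\gamma-1}$. Since $u$ is continuous, this holds on each line $\{x\}\times(0,1)$. The left side is then at most $CKh_\nu^{1+\gamma}$, with $C$ independent of $\nu$. This is impossible for large $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
Apply Theorems \ref{main} and \ref{sharp}(a) with $D=\emptyset$. The series that define the endpoints in case (a) converge in $C^2$.
\end{proof}

\end{document}
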